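\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{caption,xspace}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\rev}{\mathsf{rev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\alg}{\textsc{Round-Up-and-Hedge}\xspace}

\title{Selling Joint Ads by Rounding Bids Up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform repeatedly sells an ad that benefits two buyers at once, and competes with the best truthful mechanism. Aggarwal, Badanidiyuru, D\"utting, and Fusco proved that an efficient algorithm has regret $\tilde O(T^{3/4})$ when the valuation pairs are drawn i.i.d.\ from an arbitrary distribution. We give a short proof of their theorem, with the stronger bound $8T^{2/3}$. The algorithm adds the bids of the first $T^{1/3}$ rounds to a uniform grid, rounds all later bids up to this grid, and runs Hedge over the monotone allocation rules on it. The cost of rounding is a telescoping sum, and the analysis needs no VC theory, uniform convergence, or chaining.

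The same algorithm also recovers their bound against the $\sigma$-smooth adversary. With one more page, the same rounding reproves the $\tilde O(\sqrt T)$ stochastic bound of Di Gregorio, D\"utting, Fusco, and Schwiegelshohn.
\end{abstract}

\section{Introduction}

When a retail platform displays an ad for a product, both the brand and the merchant profit from it, and neither can be excluded. The platform must decide from their two bids whether to show the ad and how much to charge each of them. \citet{ABDF24} introduced the repeated version of this problem, in which a new pair of buyers arrives in each of $T$ rounds and the platform competes with the best fixed truthful mechanism.

Their main theorem concerns valuation pairs drawn i.i.d.\ from an unknown distribution, which may be correlated and have atoms. It states that an efficient algorithm has regret at most $35(T^3\log T)^{1/4}$ (Theorem~4 in the arXiv version). The difficulty is that the class of mechanisms has unbounded pseudo-dimension, and no grid chosen in advance approximates it. We show that a grid chosen after a few rounds does approximate it. The theorem then follows from the textbook bound for prediction with experts.

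\subsection{Our Results}

\begin{itemize}
\item In the stochastic setting, the algorithm \alg has regret at most $8T^{2/3}$ and uses $O(T^{2/3})$ arithmetic operations per round (Theorem~\ref{thm:main}). For every $T\ge2$ this implies the theorem of \citet{ABDF24}, constant included. The whole proof is in Section~\ref{sec:stochastic}.
\item Against the $\sigma$-smooth adversary, the same algorithm has regret at most $8T^{2/3}/\sigma$ (Theorem~\ref{thm:smooth}). This recovers their other upper bound, $13T^{2/3}/\sigma$.
\item In the stochastic setting, following the leader on a finer grid of the same kind has regret $O(\sqrt T\log^2T)$ (Theorem~\ref{thm:sqrt}). The rate $\tilde O(\sqrt T)$ is due to \citet{DDFS25}. We include it to show that the simpler discretization costs only logarithmic factors against the $\Omega(\sqrt T)$ lower bound of \citet{ABDF24}.
\end{itemize}

\subsection{Challenges and Techniques}

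\paragraph{Why a Fixed Grid Fails.}
Take any mechanism and run it on bids rounded up to a grid. No sale is lost, but prices can fall. Rounding an agent's own bid lowers her price by at most the step size. Rounding the \emph{other} agent's bid can lower it by much more, because her price is a non-increasing function of that bid and may drop steeply between two grid points. If the distribution is concentrated between these two points, the loss is a constant.

\paragraph{Why a Sampled Grid Works.}
A price lies in $[0,1]$, so its drops over all the gaps of the grid add up to at most $1$. If the grid contains $k$ earlier bids, a new bid is equally likely to take any of the $k+1$ positions among them. The expected drop is therefore at most $1/(k+1)$, whatever the distribution. The grid supports only $2^{O(k)}$ mechanisms, so the regret is $O(T/k+\sqrt{kT})$.

\subsection{Further Related Work}

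\paragraph{Earlier Proofs.}
\citet{ABDF24} compute the empirically optimal mechanism, approximate it by refining the grid tiles that its boundary crosses, and prove uniform convergence for the infinite class of refined mechanisms through a VC bound. \citet{DDFS25} reach $\tilde O(\sqrt T)$, for bilateral trade and for joint ads, by a chaining analysis of a data- and distribution-dependent family of mechanisms. Our proof of Theorem~\ref{thm:main} needs none of these steps. For the smooth adversary, \citet{DDFS26} obtain regret $\tilde O(\sqrt T/\sigma)$ with an exponential-time algorithm.

\paragraph{Ideas We Borrow.}
Running Hedge over the paths of a \emph{uniform} grid, with revenue split among the edges, is how \citet{ABDF24} treat the smooth adversary. The method for sampling paths goes back to \citet{TW03}. \citet{DDFS26} sum price differences over the rows and columns of a uniform grid, under smoothness. Building a finite set of experts from earlier i.i.d.\ observations is the approach of \citet{LM09} for classes of finite VC dimension. Our contribution is to combine upward rounding with sampled grid lines, which removes every assumption on the distribution. Section~\ref{sec:sqrt} also uses the insight of \citet{DDFS25} that chaining has to succeed only for nearly optimal mechanisms.

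\section{The Learning Model}

In each round $t=1,\dots,T$, the learner posts a mechanism, and two new agents with valuations $v^t=(v_1^t,v_2^t)\in[0,1]^2$ submit bids. The mechanism serves both agents or neither. It must be dominant-strategy incentive compatible (DSIC) and individually rational (IR), so the bids reveal $v^t$.

\subsection{Structure of Incentive Compatible Mechanisms}

A Borel set $A\subseteq[0,1]^2$ is \emph{monotone} if $v\in A$ and $w\ge v$ (coordinatewise) imply $w\in A$. By the characterization of \citet{Myerson81}, the allocation regions of DSIC and IR mechanisms are exactly the monotone sets, and for a given region revenue is maximized by charging the served agents their \emph{critical prices}. These are
\[
p_1^A(v_2)=\inf\{z:(z,v_2)\in A\},\qquad p_2^A(v_1)=\inf\{z:(v_1,z)\in A\},
\]
where $\inf\emptyset=1$. Both are non-increasing functions from $[0,1]$ to $[0,1]$. We identify a mechanism with its region, write $\M$ for the class of monotone sets, and let
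\[
\rev(A,v)=\ind{v\in A}\,\bigl(p_1^A(v_2)+p_2^A(v_1)\bigr)\in[0,2].
\]
\citet{ABDF24} take regions to be closed, as a convention. We allow all monotone regions, both in the benchmark and for the learner. Appendix~\ref{app:closed} shows that their bound still follows if the learner must post closed regions.

\subsection{Regret Minimization}

The regret of a learner who posts $A^1,\dots,A^T$ is
\[
R_T=\sup_{A\in\M}\ \E\sum_{t=1}^T\bigl(\rev(A,v^t)-\rev(A^t,v^t)\bigr).
\]
In the \emph{stochastic} setting, the $v^t$ are i.i.d.\ from an arbitrary unknown distribution. In the \emph{$\sigma$-smooth} setting, they are drawn independently from possibly different distributions, each with density at most $1/\sigma$, where $\sigma\in(0,1]$.

We use one result from online learning. Given $N$ experts, Hedge picks an expert in each round with probability proportional to $\exp(\eta\cdot\text{its total past reward})$.

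\begin{fact}[{\citealp[Theorem~2.2]{CBL06}}, rescaled]\label{fact:hedge}
For every $\eta>0$ and every sequence of rewards in $[0,2]$ over at most $T$ rounds, the expected total reward of Hedge is at least that of the best expert minus $(\ln N)/\eta+\eta T/2$.
\end{fact}

\section{The Stochastic Upper Bound}\label{sec:stochastic}

Section~\ref{sec:round} bounds the cost of rounding, Section~\ref{sec:alg} deduces the regret bound, and Section~\ref{sec:sampling} gives the implementation.

\subsection{Rounding Bids Up to a Sampled Grid}\label{sec:round}

\begin{definition}[Grid Mechanisms]
A \emph{grid} is a set $G=\{g_1<\dots<g_m=1\}\subseteq[0,1]$; we put $g_0=0$. Let $\up{y}_G$ be the smallest grid point that is at least $y$. The \emph{rounding} of $A\in\M$ is the monotone set
\[
A^G=\{v:(\up{v_1}_G,\up{v_2}_G)\in A\},
\]
and $\M_G=\{A^G:A\in\M\}$.
\end{definition}

The map $\up{\cdot}_G$ is constant on each of the intervals $I_1=[0,g_1]$ and $I_a=(g_{a-1},g_a]$, $2\le a\le m$. So $\M_G$ consists of the monotone unions of cells $I_a\times I_b$. Such a union is the part of an $m\times m$ array lying above and to the right of a lattice path that goes from $(0,m)$ to $(m,0)$ by unit steps right and down. Hence
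\begin{equation}\label{eq:count}
|\M_G|=\tbinom{2m}{m}\le 4^m.
\end{equation}
For a non-increasing $p:[0,1]\to[0,1]$, write $\Delta_G(p,y)=p(y)-p(\up{y}_G)\ge0$.

\begin{lemma}[Rounding]\label{lem:round}
If $G$ contains $1/k,2/k,\dots,1$, then for all $A\in\M$ and $v\in[0,1]^2$,
\[
\rev(A,v)-\rev(A^G,v)\le \frac2k+\Delta_G(p_1^A,v_2)+\Delta_G(p_2^A,v_1).
\]
\end{lemma}
\begin{proof}
If $v\notin A$, the left side is at most $0$. If $v\in A$, then $v\in A^G$ by monotonicity, and we compare prices. Whenever $(z,v_2)\in A^G$ we have $(\up{z}_G,\up{v_2}_G)\in A$, and so
\[
z\ \ge\ \up{z}_G-\tfrac1k\ \ge\ p_1^A(\up{v_2}_G)-\tfrac1k .
\]
Taking the infimum over $z$ shows that the price of agent~1 falls by at most $1/k+\Delta_G(p_1^A,v_2)$. The case of agent~2 is symmetric.
\end{proof}

\begin{lemma}[Telescoping]\label{lem:telescope}
Let $y^1,\dots,y^k,y$ be i.i.d.\ in $[0,1]$, and let $G$ be a random grid containing $y^1,\dots,y^k$. Then $\E\,\Delta_G(p,y)\le 1/(k+1)$ for every fixed non-increasing $p:[0,1]\to[0,1]$.
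\end{lemma}
\begin{proof}
Sort the $k+1$ variables as $z_0\le\dots\le z_k$, breaking ties uniformly at random, and let $z_{k+1}=1$. Given the sorted values, the position of $y$ is uniform on $\{0,\dots,k\}$. If this position is $a$, then $z_{a+1}\in G$, so $\up{y}_G\le z_{a+1}$. Therefore
\[
\E\,\Delta_G(p,y)\le\frac1{k+1}\,\E\sum_{a=0}^k\bigl(p(z_a)-p(z_{a+1})\bigr)\le\frac1{k+1}.\qedhere
\]
\end{proof}

\subsection{The \alg Algorithm}\label{sec:alg}

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State Set $k=\lceil T^{1/3}\rceil$ and $\eta=3\sqrt{k/T}$
\State In rounds $1,\dots,k$, post any mechanism and record the bids
\State Let $G$ consist of these $2k$ bids and the points $1/k,2/k,\dots,1$
\State In rounds $k+1,\dots,T$, run Hedge with rate $\eta$, experts $\M_G$, and rewards $\rev(\cdot,v^t)$
\end{algorithmic}
\caption*{\alg}
\end{algorithm}

\begin{theorem}\label{thm:main}
In the stochastic setting, \alg has regret $R_T\le 8T^{2/3}$. It can be implemented with $O(T^{2/3})$ arithmetic operations per round.
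\end{theorem}
\begin{proof}
Fix $A\in\M$. The first $k$ rounds cost at most $2k$. In each later round, Lemmas~\ref{lem:round} and~\ref{lem:telescope} give
\[
\E\bigl[\rev(A,v^t)-\rev(A^G,v^t)\bigr]\le 4/k .
\]
Since $|G|\le3k$, \eqref{eq:count} gives $\ln|\M_G|\le 9k/2$. By Fact~\ref{fact:hedge}, for every realization of the valuations, Hedge loses at most $3\sqrt{kT}$ in expectation against the expert $A^G$. Altogether,
\begin{equation}\label{eq:total}
R_T\le 2k+4T/k+3\sqrt{kT}.
\end{equation}
If $T>64$, then $T^{1/3}\le k\le\frac54T^{1/3}$, and the right side is at most $(0.625+4+3.36)\,T^{2/3}\le8T^{2/3}$. If $T\le64$, then $R_T\le2T\le8T^{2/3}$. The running time is established in Section~\ref{sec:sampling}.
\end{proof}

The proof uses only that the valuations are exchangeable. So the bound also holds when an arbitrary fixed list of valuations arrives in uniformly random order.

\subsection{Sampling Efficiently}\label{sec:sampling}

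The lattice path $\pi$ of a region $A\in\M_G$ has one vertical step in each row of cells. If the step in row $b$ goes from $(a,b)$ to $(a,b-1)$, then for $v_2\in I_b$, agent~1 pays $g_a$ when $v_1\in I_{a+1}\cup\dots\cup I_m$ and pays nothing otherwise. Accordingly, give this step $e$ the reward
\[
r_e(v)=g_a\,\ind{v_2\in I_b,\ v_1\in I_{a+1}\cup\dots\cup I_m}.
\]
Define the rewards of horizontal steps symmetrically, for agent~2. Then $\rev(A,v)=\sum_{e\in\pi}r_e(v)$. In round $t$, Hedge therefore gives $\pi$ the weight $\prod_{e\in\pi}w_e$, where $w_e=\exp\bigl(\eta\sum_{k<s<t}r_e(v^s)\bigr)$.

Compute $Z(m,0)=1$ and $Z(u)=\sum_{e=(u,u')}w_eZ(u')$ backwards over the lattice. Then walk from $(0,m)$, leaving each node $u$ by the step $e=(u,u')$ with probability $w_eZ(u')/Z(u)$. The walk follows $\pi$ with probability $\prod_{e\in\pi}w_e/Z(0,m)$, as required. Updating the weights, computing $Z$, and walking take $O(m^2)=O(T^{2/3})$ operations. This completes the proof of Theorem~\ref{thm:main}.

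\section{The Smooth Adversary}\label{sec:smooth}

The two remaining results use a variant of Lemma~\ref{lem:telescope} for a fixed grid $G$. Call the connected components of $[0,1]\setminus G$ its \emph{gaps}. The function $\Delta_G(p,\cdot)$ vanishes on $G$, and it is at most $p(g_{a-1})-p(g_a)$ on the gap that ends at $g_a$. These bounds sum to at most $1$, so for any random $y$,
\begin{equation}\label{eq:gap}
\E\,\Delta_G(p,y)\le\max_{\text{gaps }I}\ \mathbb P(y\in I).
\end{equation}

\begin{theorem}\label{thm:smooth}
In the $\sigma$-smooth setting, \alg has regret $R_T\le 8T^{2/3}/\sigma$.
\end{theorem}
\begin{proof}
The grid $G$ contains $U=\{1/k,\dots,1\}$, so $\Delta_G\le\Delta_U$. Each $v_i^t$ falls in a given gap of $U$ with probability at most $1/(\sigma k)$. By Lemma~\ref{lem:round} and \eqref{eq:gap}, rounding costs at most $4/(\sigma k)$ per round in expectation. Thus \eqref{eq:total} holds with its middle term divided by $\sigma$, and we conclude as before.
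\end{proof}

\section{A Nearly Optimal Stochastic Upper Bound}\label{sec:sqrt}

This section is not needed for Theorem~\ref{thm:main}. Let $k=2^J$ be the power of two in $[\sqrt T,2\sqrt T)$, and build $G$ from the first $k$ rounds as before. In round $k+n+1$, post a region $\hat A\in\M_G$ with the largest total revenue on $v^{k+1},\dots,v^{k+n}$. By Section~\ref{sec:sampling}, this is a longest-path computation in the lattice.

\begin{theorem}\label{thm:sqrt}
In the stochastic setting, this algorithm has regret $O(\sqrt T\log^2T)$.
\end{theorem}
\begin{proof}
We may assume $T\ge4$, so that $k\le T$. For $0\le j\le J$, let $G_j$ consist of the bids of the first $2^j$ rounds and the points $2^{-j},2\cdot2^{-j},\dots,1$. Then $G_0\subseteq\dots\subseteq G_J=G$ and $|G_j|\le3\cdot2^j$. Write $Pf=\E f(v)$ for a fresh valuation $v$.

\paragraph{All gaps are light.}
Fix an agent $i$ and a level $j$, and let $\gamma=3\cdot2^{-j}\ln T$. Write $v_i^s=Q(u^s)$, where $Q$ is the quantile function of $v_i$ and the $u^s$ are i.i.d.\ uniform on $[0,1]$. If $v_i$ falls in some gap of $G_j$ with probability more than $2\gamma$, then the preimage of this gap under $Q$ is an interval longer than $2\gamma$ that avoids $u^1,\dots,u^{2^j}$. It contains one of the at most $1/\gamma$ intervals $((a-1)\gamma,a\gamma)\subseteq[0,1]$ with $a$ an integer. This happens with probability at most $\gamma^{-1}e^{-\gamma2^j}\le2^jT^{-3}$. Summing over $i$ and $j$ gives at most $4/T^2$, which contributes $O(1)$ to the regret.

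From now on, condition on the first $k$ rounds and assume that there is no such gap. With $L=2+12\ln T$, Lemma~\ref{lem:round} and \eqref{eq:gap} give
\begin{equation}\label{eq:level}
P\bigl(\rev(A,\cdot)-\rev(A^{G_j},\cdot)\bigr)_+\le L2^{-j}\qquad\text{for all $A\in\M$ and all $j$.}
\end{equation}

\paragraph{Good mechanisms have small increments.}
Let $\OPT=\sup_{A\in\M}P\,\rev(A,\cdot)$ and $\delta(A)=\OPT-P\,\rev(A,\cdot)$. For $A\in\M_G$, put $A_j=A^{G_j}$ and
\[
f_0=\rev(A_0,\cdot),\qquad f_j=\rev(A_j,\cdot)-\rev(A_{j-1},\cdot)\quad(1\le j\le J).
\]
Then $\rev(A,\cdot)=\sum_jf_j$ and $|f_j|\le2$. Since the grids are nested, $A_{j-1}=(A_j)^{G_{j-1}}$. So $f_j$ is determined by $A_j$, and by \eqref{eq:count} it ranges over a set $\F_j$ with $\ln|\F_j|\le5\cdot2^j$.

For $j\ge1$, applying \eqref{eq:level} to $A_j$ gives $P(f_j)_+\le2L2^{-j}$. Applying it to $A$ gives $-Pf_j\le\delta(A_j)\le\delta(A)+L2^{-j}$. Hence
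\begin{equation}\label{eq:increment}
P|f_j|=2P(f_j)_+-Pf_j\le5L2^{-j}+\delta(A).
\end{equation}
The same bound holds for $j=0$, because $|f_0|\le2$.

\paragraph{Summing over levels.}
Fix $n\ge1$, and let $\hat Pf$ be the average of $f$ over $v^{k+1},\dots,v^{k+n}$. If $|f|\le2$ and $0<\lambda\le1/2$, the inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives $Pe^{\lambda f}\le\exp(\lambda Pf+2\lambda^2P|f|)$. By independence, $\E\exp\bigl(\lambda n(\hat Pf-Pf-2\lambda P|f|)\bigr)\le1$. Take $\lambda_j=2^j/(8k)$, sum over $f\in\F_j$, and apply Jensen's inequality to get
\[
\E\max_{f\in\F_j}\bigl(\hat Pf-Pf-2\lambda_jP|f|\bigr)\le\frac{\ln|\F_j|}{\lambda_jn}\le\frac{40k}{n}.
\]
Apply this to the increments of $\hat A$ and sum over $j$. By \eqref{eq:increment} and $\sum_j2\lambda_j\le1/2$,
\[
\E\,(\hat P-P)\,\rev(\hat A,\cdot)\le\tfrac12\,\E\,\delta(\hat A)+(J+1)\Bigl(\frac{2L}k+\frac{40k}n\Bigr).
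\]
The choice of $\hat A$ and \eqref{eq:level} give $\E\,\hat P\,\rev(\hat A,\cdot)\ge\max_{A\in\M_G}P\,\rev(A,\cdot)\ge\OPT-L/k$. So the left side above is at least $\E\,\delta(\hat A)-L/k$, and
\[
\E\,\delta(\hat A)=O\bigl((L/k+k/n)\log T\bigr).
\]
Summing over $n\le T$ and adding $2(k+1)$ for the first rounds gives $O(\sqrt T\log^2T)$.
\end{proof}

\section{Conclusion}

Once a few observed bids are added to the uniform grid, the stochastic joint ads problem becomes an experts problem over lattice paths, and one algorithm handles stochastic, random-order, and smooth inputs. Two questions remain. Can a single efficient algorithm achieve $\tilde O(\sqrt T)$ in all three models? What is the best rate for three or more buyers, where each price depends on several bids and the number of grid mechanisms is much larger?

\appendix
\section{Supplementary Material: Closed Allocation Regions}\label{app:closed}

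The regions in $\M_G$ define DSIC and IR mechanisms, but they need not be closed. In the smooth setting the learner can post their closures, since a valuation almost surely avoids the grid lines. When the distribution has atoms, taking the closure can lower prices, so we shrink the region instead.

\begin{proposition}
In the stochastic setting, both algorithms can be modified to post only closed regions, in polynomial time and with additional regret at most $12k(1+\ln T)$.
\end{proposition}
\begin{proof}
Suppose the algorithm selects $B\in\M_G$ in round $t>k$. Let $H=\{(v_1^s,v_2^{s'}):k<s,s'<t\}$, and post the closed monotone set
\[
B'=\{v: v\ge h\text{ for some }h\in B\cap H\}.
\]
Since $B'\subseteq B$, its prices are no lower, and revenue is lost only if $v^t\in B\setminus B'$.

Call $v_i^t$ a \emph{record} if it is strictly smaller than every $v_i^s$, $k<s<t$, that lies in the same interval $I_a$. If neither coordinate of $v^t$ is a record, then some $h\in H$ with $h\le v^t$ lies in the cell of $v^t$, and $v^t\in B$ implies $v^t\in B'$. At most $m\le3k$ of the values $v_i^{k+1},\dots,v_i^t$ are strictly smaller than all the others in their interval. By symmetry given $G$, the value $v_i^t$ is thus a record with probability at most $3k/(t-k)$. Each record costs at most $2$, and summing over $i$ and $t$ gives the claim.
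\end{proof}

For $k=\lceil T^{1/3}\rceil$ and $T>64$, the additional regret is at most $15T^{1/3}(1+\ln T)\le20T^{2/3}$. For $T\le64$, the trivial bound $2T\le8T^{2/3}$ still applies. With closed regions we therefore have $R_T\le28T^{2/3}\le35(T^3\ln T)^{1/4}$ for every $T\ge2$. The bound of Theorem~\ref{thm:sqrt} is unchanged.

\end{document}
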